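\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\injdim}{\operatorname{inj.dim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[On the injective dimension of local cohomology modules]{On the lower bound for the injective dimension of local cohomology modules}
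\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45. Secondary 13D05, 13H05, 13A35.}

\begin{abstract}
Over a regular local ring containing a field, a local cohomology module $M$ is known to satisfy $\dim M-1\leq\injdim M$. We prove this inequality for every countably generated module over every Noetherian local ring which is complete or has an uncountable residue field, and we characterize the local rings with this property. We then show that the inequality does not extend to all regular local rings. For every prime $p$ and every $d$ there is a ramified regular local ring $R$ of residue characteristic $p$ and an ideal $I$ such that $H^{28}_I(R)$ has dimension $d$ and injective dimension at most $44$.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian. For a non-zero module $M$ over a ring $R$, we write $\dim_R M$ for the dimension of its support and $\injdim_R M$ for its injective dimension. The local cohomology modules of $M$ with support in an ideal $I$ are written $H^i_I(M)$.

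Let $R$ be a regular ring containing a field and let $M=H^i_I(R)$ be non-zero. Huneke and Sharp \cite{HS} in characteristic $p$, and Lyubeznik \cite{L} in characteristic $0$, proved that $\injdim_R M\leq\dim_R M$. Hellus \cite[Example 2.9]{hel} showed that the two numbers can differ. Puthenpurakal \cite{puthen} and Zhang \cite{Z} proved that they agree for certain algebras of finite type over a field. Dorreh \cite[Theorem 4.1]{D} found the lower bound
\begin{equation}\label{bound}
\dim_R M-1\leq\injdim_R M .
\end{equation}
He proved it for $\mathscr F$-finite modules over regular local rings of characteristic $p$, and for the modules $H^i_I(R)_f$ over regular local rings containing $\mathbb Q$. Switala and Zhang \cite{SZ} extended \eqref{bound} to $\mathscr F$-finite modules over all regular rings of characteristic $p$ and to all holonomic $\mathscr D$-modules over $k[[x_1,\ldots,x_n]]$ in characteristic $0$. Islam \cite[Theorem C]{Is} extended it to Lyubeznik functors over differentiably admissible algebras.

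In each of these results the ring is regular and contains a field. In mixed characteristic the upper bound is known to fail \cite{HNPW}, and Ma \cite{Ma} recently showed that over a ramified regular local ring $H^i_I(R)$ can have infinitely many associated primes and infinite Bass numbers. It is natural to ask whether \eqref{bound} holds for the local cohomology of every regular local ring.

Our first result shows that under a mild condition on the ring, \eqref{bound} needs neither regularity, nor a field, nor any extra structure on the module.

\begin{theorem}[Theorem \ref{main1}]\label{A}
For a local ring $(R,\fm)$ the following are equivalent.
\begin{itemize}
\item[(i)] Every non-zero countably generated $R$-module $M$ satisfies \eqref{bound}.
\item[(ii)] The set $V(\fp)$ is uncountable for every prime $\fp$ with $\dim R/\fp=2$.
\end{itemize}
These conditions hold if $R$ is complete or if $R/\fm$ is uncountable.
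\end{theorem}

This applies to $H^i_I(N)_f$ for every finitely generated $N$ and to iterated local cohomology. In particular it gives \eqref{bound} over all complete regular local rings of mixed characteristic, ramified or not. It also contains the theorem of Switala and Zhang on holonomic modules.

A countable local ring of dimension at least two does not satisfy (ii), and yet Dorreh's theorem applies to it when it is regular and contains a field. Our second result shows that the field is essential there. Over general regular local rings the injective dimension of $H^i_I(R)$ has no lower bound that tends to infinity with the dimension of its support.

\begin{theorem}[Theorem \ref{main2}]\label{B}
Let $p$ be a prime number and $d\geq1$. There are a regular local ring $(R,\fm)$, essentially of finite type over $\ZZ$ and with $0\neq p\in\fm^2$, and an ideal $I$ of $R$ such that
\[
\dim_R H^{28}_I(R)=d\qquad\text{and}\qquad\injdim_R H^{28}_I(R)\leq44 .
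\]
\end{theorem}

The main step is to construct a hypersurface over $\FF_p[t_1,\ldots,t_d]$, in a number of variables \emph{independent of $d$}, which has a non-zero local cohomology module that is a vector space over $\FF_p(t_1,\ldots,t_d)$. Several earlier ideas enter. Banded matrices were realized inside Frobenius powers and local cohomology by Katzman \cite{K1,K2} and by Singh and Swanson \cite{SS}; our matrices imitate a counter machine in the sense of Minsky \cite{Mi}. The passage from a tight closure relation to the local cohomology of a forcing algebra is due to Hochster \cite{Ho}. The first tight closure relation that holds on a generic fibre and fails on almost all closed fibres was found by Brenner and Monsky \cite{BM}. The transfer from a hypersurface in characteristic $p$ to a ramified regular ring is Ma's construction \cite{Ma}, which builds on \cite{SW,HNPW,DSZ}.

Section 2 collects standard facts. Section 3 contains a prime avoidance lemma and the construction of the hypersurface. The two theorems are proved in Section 4.

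\section{Preliminaries}

\textbf{Countably generated modules.} We need the following facts.

\begin{remark}\label{count}
\begin{itemize}
\item[a)] Submodules, quotients and localizations at one element of a countably generated module are countably generated. By the \v Cech complex, so are its local cohomology modules.
\item[b)] A countably generated $R$-module is the union of a finite or infinite chain $0=M_0\subset M_1\subset\cdots$ with $M_i/M_{i-1}\cong R/\fp_i$ and $\fp_i$ prime. To see this, adjoin one generator at a time and refine by prime filtrations.
\item[c)] Let $R$ be a local ring which is complete or has an uncountable residue field. An ideal contained in a countable union of primes of $R$ is contained in one of them \cite{Bu,SV}.
\end{itemize}
\end{remark}

\textbf{Top local cohomology.} Let $\theta=\theta_1,\ldots,\theta_n$ be elements of a ring $B$. The module $H^n_\theta(B)$ is the cokernel of the last map of the \v Cech complex, and we write its elements as classes of fractions. Put $\eta=[1/(\theta_1\cdots\theta_n)]$. In characteristic $p$, if $q$ is a power of $p$, then $\fc^{[q]}$ denotes the ideal generated by the $q$-th powers of the elements of an ideal $\fc$.

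\begin{remark}\label{top}
\begin{itemize}
\item[a)] For a $B$-module $N$ we have $H^n_\theta(N)=H^n_\theta(B)\otimes_BN$. Thus $H^n_\theta$ commutes with arbitrary base change. For $A$-algebras $B$ and $B'$ we have $H^n_\theta(B)\otimes_AH^{n'}_{\theta'}(B')=H^{n+n'}_{\theta,\theta'}(B\otimes_AB')$, where $\theta'$ has length $n'$.
\item[b)] We have $\eta=0$ if and only if $(\theta_1\cdots\theta_n)^k\in(\theta_1^{k+1},\ldots,\theta_n^{k+1})$ for some $k$.
\item[c)] Let $B$ have characteristic $p$ and let $r>1$ be a power of $p$. Raising fractions to the $r$-th power gives an additive endomorphism $\Phi$ of $H^n_\theta(B)$ with $\Phi(b\omega)=b^r\Phi(\omega)$. The elements $\Phi^e(\eta)$ generate $H^n_\theta(B)$. Hence this module vanishes if $\eta=0$.
\item[d)] Let $X=X_1,\ldots,X_n$ be variables. The functor
\[
N\longmapsto N[X^{-1}]:=N\otimes_\ZZ H^n_X(\ZZ[X])
\]
from $B$-modules to $B[X]$-modules is exact. It preserves injectivity, because $N[X^{-1}]$ is the $(X)$-torsion submodule of $\Hom_B(B[X],N)$; see also \cite{No}.
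\end{itemize}
\end{remark}

The next lemma is known; see \cite[Example 5.11]{SW}, \cite{DSZ} and the last remark of \cite{Ma}. We include a proof that covers every $p$.

\begin{lemma}\label{moore}
For each prime $p$ there are variables $X=X_1,\ldots,X_n$ and a monomial ideal $J\subset\ZZ[X]$ such that $H^4_J(\ZZ[X])\cong\FF_p[X^{-1}]$ and $H^i_J(\ZZ[X])=0$ for $i>4$.
\end{lemma}

\begin{proof}
Attach a $2$-cell to a circle by the $p$-fold covering map. Let $\Delta$ be a triangulation of this space, with vertices $1,\ldots,n$. Every face lies in a triangle, and $H^2(\Delta,\ZZ)=\ZZ/p$. Deleting the interior of a triangle leaves a complex homotopy equivalent to the circle. Each proper induced subcomplex $\Delta_\sigma$ lies in such a complex, and restriction is surjective on $H^2$ in dimension two. So $H^2(\Delta_\sigma,\ZZ)=0$.

Let $J$ be generated by the monomials $\prod_{i\notin T}X_i$, where $T$ runs over the triangles. Consider the \v Cech complex on these generators in degree $\alpha\in\ZZ^n$, and put $\sigma=\{i:\alpha_i<0\}$. If $\sigma$ is empty, this complex is exact. Otherwise, a set of triangles contributes a copy of $\ZZ$ exactly when it is non-empty and its members have no common vertex in $\sigma$. Up to a shift by one, we get the cochain complex of a simplex relative to the nerve of the covering of $\Delta_\sigma$ by the simplices $T\cap\sigma$. By the nerve theorem,
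\[
H^i_J(\ZZ[X])_\alpha\cong\widetilde H^{i-2}(\Delta_\sigma,\ZZ).
\]
This is zero for $i>4$. For $i=4$ it is $\ZZ/p$ if all entries of $\alpha$ are negative, and zero otherwise. Between two degrees with all entries negative, multiplication by a variable is the identity of the relative cochain complex. The lemma follows.
\end{proof}

\section{Preliminary lemmas}

The first lemma is what Theorem \ref{A} requires. The remainder of the section leads to Proposition \ref{hyper}, on which Theorem \ref{B} rests.

\begin{lemma}\label{avoid}
Let $(R,\fm)$ be a local domain of dimension $d\geq1$ which satisfies condition {\rm(ii)} of Theorem \ref{A}. Let $W$ be a countable set of non-zero elements of $R$. For each $0\leq j\leq d-1$ there is a prime $\fq$ with $\fq\cap W=\emptyset$, $\dim R/\fq=d-j$ and $\depth R_\fq=j$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of primes $\fq$ with $\dim R/\fq=d-1$.

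\textbf{Claim.} If $d\geq2$, then some member of $\mathcal X$ is disjoint from $W$.

Take a chain of primes $\fp_0\subsetneq\cdots\subsetneq\fp_d$. By (ii) there are uncountably many primes $\fr$ with $\fp_{d-2}\subsetneq\fr\subsetneq\fm$, and each has height $d-1$. Given such an $\fr$, choose $x_1,\ldots,x_{d-1}\in\fr$ which form a system of parameters of $R_\fr$. For each $i$ there is a prime $\fq_i$ with $x_i\in\fq_i\subseteq\fr$ and $\Ht(\fr/\fq_i)=d-2$. Then $\fq_i\in\mathcal X$, and $\fr$ is minimal over $\fq_1+\cdots+\fq_{d-1}$. Hence $\mathcal X$ is uncountable. Its members have height one, so an element of $W$ lies in only finitely many of them. The claim follows.

We now use induction on $j$, starting with $\fq=0$. Suppose that $\fq$ has been found for some $j\leq d-2$. Choose $x_1,\ldots,x_j\in\fq$ which form an $R_\fq$-sequence. Consider the finitely many associated primes of the rings $R/(x_1,\ldots,x_i)$, $0\leq i\leq j$. From each one that is not contained in $\fq$, choose an element outside $\fq$ and add it to $W$. The claim for $R/\fq$ gives a prime $\fq'\supsetneq\fq$ with $\fq'\cap W=\emptyset$ and $\dim R/\fq'=d-j-1$. Any of the above associated primes that lies in $\fq'$ also lies in $\fq$. So $x_1,\ldots,x_j,x$ is an $R_{\fq'}$-sequence for every $x\in\fq'\setminus\fq$. Since $\Ht\fq'\leq j+1$, we get $\depth R_{\fq'}=j+1$.
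\end{proof}

For the rest of this section fix a prime $p$ and an integer $d\geq1$, and put
\[
A=\FF_p[t_1,\ldots,t_d],\qquad K=\FF_p(t_1,\ldots,t_d),\qquad\ell=3d+1 .
\]
Every integer $m\geq0$ has a unique expansion $m=a_1+a_2\ell+\cdots+a_k\ell^{k-1}$ with digits $a_i\in\{1,\ldots,\ell\}$; the expansion of $0$ is empty. Let $\mathbf 1\in A^{d+1}$ be the column with all entries $1$.

\begin{lemma}\label{enum}
There are $(d+1)\times(d+1)$ matrices $U_1,\ldots,U_\ell$ over $A$ with the following property. If $g_m$ is the last entry of $U_{a_k}\cdots U_{a_1}\mathbf 1$, where $a_1,\ldots,a_k$ are the digits of $m$, then $\{g_m:m\geq0\}=A\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $\FF_p^\times$. Take the matrices of the following operations on a column $(r_0,\ldots,r_d)$, each of which replaces one entry:
\[
r_0\mapsto\gamma r_0,\qquad r_i\mapsto r_{i-1},\qquad r_i\mapsto t_ir_i,\qquad r_i\mapsto t_ir_i+r_{i-1}\qquad(1\leq i\leq d).
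\]
They preserve the condition that $r_i$ is a non-zero element of $\FF_p[t_1,\ldots,t_i]$ for every $i$. Thus $g_m\neq0$.

Conversely, start from any column satisfying this condition. We claim that operations on the entries $r_0,\ldots,r_i$ can turn $r_i$ into any non-zero $g\in\FF_p[t_1,\ldots,t_i]$. This is clear for $i=0$. For $i>0$, view $g$ as a polynomial in $t_i$ and use Horner's rule. By induction we can produce its leading coefficient in $r_{i-1}$, and we copy this to $r_i$. For each later coefficient, we apply $r_i\mapsto t_ir_i$ if it is zero. Otherwise we produce it in $r_{i-1}$ and apply $r_i\mapsto t_ir_i+r_{i-1}$.
\end{proof}

Next we encode all the $g_m$ in one system of linear difference equations on a cube. The point is that the cube has dimension three for every $d$. For $L\geq0$ put $\Omega_L=\{0,\ldots,L\}^3$. Functions on $\Omega_L$ are always extended by zero to $\ZZ^3$.

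\begin{lemma}\label{system}
There are an integer $N\geq1$ and elements $c_{j,i,v}\in A$, for $0\leq i,j\leq N$ and $v\in\{-N,\ldots,N\}^3$, at least one of which is $1$, with the following property. For an $A$-algebra $C$, consider the system
\begin{equation}\label{sys}
\sum_{i,v}c_{j,i,v}\,\varphi_i(n+v)=0\qquad(0\leq j\leq N,\ n\in\Omega_L)
\end{equation}
in unknown functions $\varphi_0,\ldots,\varphi_N\colon\Omega_L\to C$.
\begin{itemize}
\item[(i)] If $C=K$, then for every $L$ every solution has $\varphi_0(0)=0$.
\item[(ii)] If $C=A/gA$ with $g\neq0$, then for all large $L$ there is a solution with $\varphi_0(0)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_n$, $n\in\Omega_L$, be the standard basis of the functions $\Omega_L\to C$, and put $\delta_n=0$ for $n\notin\Omega_L$. For $v\in\ZZ^3$ define $(\sigma_v\varphi)(n)=\varphi(n-v)$ for $n\in\Omega_L$. If $v\neq0$, then $\sigma_v$ is nilpotent, and we put $G_v=(1-\sigma_v)^{-1}$. Since the cube is convex, $G_v\delta_n=\sum_{k\geq0}\delta_{n+kv}$ for $n\in\Omega_L$. Let $e_1,e_2,e_3$ be the unit vectors. The operator $\pi_i=1-\sigma_{e_i}\sigma_{-e_i}$ fixes $\delta_n$ if $n_i=0$ and kills it otherwise.

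For $1\leq a\leq\ell$ put
\[
D_a=\pi_1\,G_{(-1,1,0)}\,\pi_2\,\sigma_{(0,-a,0)}\,G_{(1,-\ell,0)}\,\pi_1 .
\]
If $k=\ell k'+a$ with $k'\geq0$, then the four factors on the right send $\delta_{(0,k,m)}$ to $\delta_{(k',0,m)}$, and hence $D_a\delta_{(0,k,m)}=\delta_{(0,k',m)}$. All other basis elements are killed by $D_a$. In other words, $D_a$ removes the first digit of $k$, provided that this digit is $a$.

Consider the following equations in functions $\lambda$, $\kappa$, $\varphi_0$ and a column of functions $\psi=(\psi_0,\ldots,\psi_d)$, on which $D_a$ acts entrywise:
\begin{gather*}
\varphi_0=G_{(-1,0,0)}\pi_2\pi_3\lambda,\qquad
\kappa=\pi_1G_{(-1,1,1)}\pi_2\pi_3\lambda,\\
\psi=\kappa\mathbf 1+\sum_{a=1}^{\ell}U_aD_a\psi,\qquad
\pi_2\psi_d=0 .
\end{gather*}
The operator $\sum_aU_aD_a$ lowers the second coordinate, so it is nilpotent. Thus the first three equations determine $\varphi_0$, $\kappa$ and $\psi$ from an arbitrary $\lambda$. With $\lambda_m=\lambda(m,0,0)$ they give
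\[
\varphi_0(0)=\sum_{m=0}^L\lambda_m,\qquad
\kappa=\sum_{m=0}^L\lambda_m\delta_{(0,m,m)},\qquad
\pi_2\psi_d=\sum_{m=0}^Lg_m\lambda_m\delta_{(0,0,m)} .
\]
So the last equation says that $g_m\lambda_m=0$ for $0\leq m\leq L$. Over $K$ this forces $\varphi_0(0)=0$, by Lemma \ref{enum}. If $C=A/gA$, choose $m$ with $g=g_m$. For $L\geq m$ the function $\lambda=\delta_{(m,0,0)}$ then gives a solution with $\varphi_0(0)=1$.

It remains to bring the equations into the form \eqref{sys}. Expand each $\pi_i$, and introduce a new unknown $\chi'$ for the result of each application of some $\sigma_v$ or $G_v$ to a function $\chi$, and for each linear combination that is formed. The defining equations are of the forms $\chi'-\sigma_v\chi=0$ and $\chi'-\sigma_v\chi'-\chi=0$, or are linear relations with constant coefficients. They determine the new unknowns uniquely. We obtain finitely many equations of the form \eqref{sys}, which do not depend on $L$ or $C$. Finally, take $N$ large and add unused unknowns and trivial equations.
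\end{proof}

Let $S=A[x_1,\ldots,x_5,y_1,\ldots,y_5]$, and let $\xi$ be the product of these ten variables. Monomials and degrees in $S$ refer to these ten variables only.

\begin{proposition}\label{frob}
There are an ideal $\fa=(a_1,\ldots,a_8)$ of $S$, monomials $h\in\fa$ and $b$, and a homogeneous $f\in S$ of positive degree with some coefficient equal to $1$, such that the following hold.
\begin{itemize}
\item[(i)] $bh^{Q-1}\in(\fa^{[Q]},f)(S\otimes_AK)$ for every $Q=1,p,p^2,\ldots$.
\item[(ii)] Let $0\neq g\in A$. For every large power $Q$ of $p$ there is $\nu\in H^{10}_{x,y}(S/gS)$ with
\[
(\fa^{[Q]},f,b^2)\,\nu=0\qquad\text{and}\qquad bh^{Q-1}\nu=[1/\xi].
\]
\end{itemize}
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{system}, put
\begin{gather*}
\fa=(x_k^{N+1},y_k^{N+1}:1\leq k\leq4),\qquad h=(y_1y_2y_3x_4y_4)^{N+1},\qquad
b=y_5^N\prod_{k=1}^4(x_ky_k)^N,\\
f=\sum_{j,i,v}c_{j,i,v}\Big(\prod_{k=1}^3x_k^{N+v_k}y_k^{N-v_k}\Big)x_4^jy_4^{N-j}x_5^iy_5^{N-i}.
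\end{gather*}
Distinct triples $(j,i,v)$ give distinct monomials, all of degree $8N$. Grade $S$ by $\ZZ^5$, giving $x_k$ and $y_k$ the $k$-th unit vector as degree. Then $f$ has degree $(2N,2N,2N,N,N)$.

Fix $Q$, and put $e=(N+1)Q-1$ and $L=e-N\geq0$. The ring $S/\fa^{[Q]}$ has an $A$-basis consisting of the monomials in which $x_k$ and $y_k$ have exponent at most $e$ for $k\leq4$. In degree $\alpha=(e+N,e+N,e+N,2e,N)$ these monomials are
\[
m_{i,n}=\Big(\prod_{k=1}^3x_k^{N+n_k}y_k^{e-n_k}\Big)(x_4y_4)^e\,x_5^iy_5^{N-i}\qquad(0\leq i\leq N,\ n\in\Omega_L).
\]
In degree $\alpha-\deg f=(L,L,L,2e-N,0)$ they are
\[
m'_{j,n}=\Big(\prod_{k=1}^3x_k^{n_k}y_k^{L-n_k}\Big)x_4^{e-j}y_4^{e-N+j}\qquad(0\leq j\leq N,\ n\in\Omega_L).
\]
Put $m_{i,n}=0$ for $n\notin\Omega_L$. In $S/\fa^{[Q]}$ we have
\[
bh^{Q-1}=m_{0,0}\qquad\text{and}\qquad f\,m'_{j,n}=\sum_{i,v}c_{j,i,v}\,m_{i,n+v}.
\]
Therefore the rule $\varphi(m_{i,n})=\varphi_i(n)$ identifies the solutions of \eqref{sys} with the $A$-linear maps $\varphi\colon(S/(\fa^{[Q]},f))_\alpha\to C$.

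For $C=K$ every such map kills $m_{0,0}$, which proves (i). For $C=A/gA$ and large $Q$, take a solution with $\varphi_0(0)=1$ and put
\[
\nu=\sum_{i=0}^N\sum_{n\in\Omega_L}\varphi_i(n)\,[1/(\xi m_{i,n})].
\]
View $\varphi$ as a map on $S$ which is zero in degrees other than $\alpha$. For $c\in S$ and a monomial $m$, the coefficient of $[1/(\xi m)]$ in $c\nu$ is $\varphi(cm)$. Hence $(\fa^{[Q]},f)\nu=0$ and $m_{0,0}\nu=[1/\xi]$. Also $b^2\nu=0$, because the last component of $\deg b^2$ is $2N>N$.
\end{proof}

We now collect the infinitely many conditions of Proposition \ref{frob} into one element, a root of an equation of Artin--Schreier type, and form its forcing algebra.

\begin{proposition}\label{divisible}
There is a quotient $B$ of a polynomial ring in $21$ variables over $A$ by two non-zero polynomials, and a sequence $\theta$ of $11$ elements of $B$, such that $H=H^{11}_\theta(B)$ satisfies $H\otimes_AK\neq0$ and $gH=H$ for all $0\neq g\in A$.
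\end{proposition}

\begin{proof}
Let $r$ be a power of $p$ larger than every exponent occurring in $f$ and $h$. Put
\[
\Lambda=S[u,w,z]/\big(uw-f,\ z^r-(hu)^{r-1}z-b^r\big),\qquad s=u+w,\qquad\rho=hu .
\]
Since $u^2=su-f$, the ring $\Lambda$ is free of rank $2r$ over the polynomial ring $S[s]$. Put $a_0=u$, $\fb=(a_0,\ldots,a_8)\Lambda$, and
\[
B=\Lambda[T_0,\ldots,T_8]\Big/\Big(z-\sum_{i=0}^8a_iT_i\Big),\qquad
\theta=x_1,\ldots,x_5,y_1,\ldots,y_5,s .
\]
Eliminating $z$ presents $B$ by $10+2+9=21$ variables and two equations. For $q=r,r^2,\ldots$ we have in $\Lambda$
\begin{equation}\label{AS}
z^q=\rho^{q-1}z+\sum_{Q=1,r,\ldots,q/r}\big(b\rho^{Q-1}\big)^{q/Q}.
\end{equation}
For $q=r$ this is the defining equation. To pass from $q$ to $rq$, take $r$-th powers and substitute for $z^r$.

\textbf{Claim 1.} $H\otimes_AK\neq0$.

We use Hochster's argument \cite{Ho} that tight closure lies in solid closure. Write $\Lambda_K$ and $B_K$ for the base changes to $K$. As $f=uw$, Proposition \ref{frob}(i) gives $b\rho^{Q-1}\in\fb^{[Q]}\Lambda_K$. Also $u\rho^{q-1}\in(u^q)$. So by \eqref{AS}, for each $q=r,r^2,\ldots$ we can write
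\[
uz^q=\sum_ia_i^qc_i\qquad\text{with }c_i\in\Lambda_K .
\]
The element $u$ is a non-zerodivisor of $\Lambda_K$, since it divides $f$. There is thus a ring homomorphism $B_K\to\Lambda_K[1/u]$ which is the $q$-th power map on $\Lambda_K$ and sends $T_i$ to $c_i/u$.

Suppose that $H^{11}_\theta(B_K)=0$. By Remark \ref{top}(b), there is an equation $(\xi s)^k=\sum_j\theta_j^{k+1}P_j(T)$ in $B_K$ with $P_j\in\Lambda_K[T]$. Let $D$ bound the degrees of the $P_j$. Applying the above homomorphism and clearing denominators gives
\[
u^D(\xi s)^{kq}\in\big(\theta_1^{(k+1)q},\ldots,\theta_{11}^{(k+1)q}\big)\Lambda_K .
\]
Since $\Lambda_K$ is free over the polynomial ring $K[\theta]$, we get $u^D\in(\theta_1^q,\ldots,\theta_{11}^q)\Lambda_K$. This holds for all $q$, so $u^D=0$. This contradiction proves the claim.

\textbf{Claim 2.} If $0\neq g\in A$, then $\overline H:=H/gH=H^{11}_\theta(B/gB)$ is zero.

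Let $\eta=[1/(\xi s)]\in\overline H$, and let $\Phi$ be the $r$-th power map of $\overline H$. By Remark \ref{top}(c) it suffices to show that $\eta=0$. The relation $u^2=su-f$ gives
\begin{equation}\label{rule}
u^k\zeta=s^{k-1}u\zeta\qquad\text{whenever }k\geq1,\ \zeta\in\overline H,\ f\zeta=0 .
\end{equation}

Take a large power $Q$ of $r$ and an element $\nu$ as in Proposition \ref{frob}(ii). Division by $s^Q$ defines an $S$-linear map $H^{10}_{x,y}(S/gS)\to\overline H$. Let $\nu'$ be the image of $\nu$. Then $\nu'$ is killed by $\fa^{[Q]}$, $f$, $b^2$ and $s^Q$, and $bh^{Q-1}s^{Q-1}\nu'=\eta$. By \eqref{rule}, the element $\omega=u\nu'$ satisfies
\[
\fb^{[Q]}\omega=0,\qquad b^2\omega=0,\qquad b\rho^{Q-1}\omega=u\eta .
\]
Put $q=rQ$. Then $\Phi(\omega)$ is killed by $\fb^{[q]}$ and by $b^{2r}$. Multiply \eqref{AS} by $h$ and apply it to $\Phi(\omega)$. We have $z^q\in\fb^{[q]}B$ because $z\in\fb B$, and $h\rho^{q-1}\in\fb^{[q]}$ because $h\in\fa$. All terms of the sum except the last are divisible by $b^{r^2}$, hence by $b^{2r}$. What remains is
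\[
0=h\,(b\rho^{Q-1})^r\,\Phi(\omega)=h\,\Phi(u\eta)=hu^r\,[1/(\xi s)^r].
\]
Multiplication by the monomial $\xi^{r-1}/h$ gives $u^r[1/(\xi s^r)]=0$. As $f$ kills $[1/(\xi s^r)]$, rule \eqref{rule} shows that $u\eta=0$. Since $s\eta=0$, also $w\eta=0$.

Applying $\Phi$, we see that $\Phi(\eta)$ is killed by
\[
wu^r+uw^r=f\,(u^{r-1}+w^{r-1})\in fs^{r-1}+f^2\Lambda .
\]
Let $m_0$ be a monomial with coefficient $1$ in $f$, and put $m=\xi^{r-1}/m_0$. Since $f$ is homogeneous of positive degree, we have $mf\equiv\xi^{r-1}$ and $mf^2\equiv0$ modulo the $r$-th powers of the ten variables. These powers kill $\Phi(\eta)$. Therefore
\[
0=m\,(wu^r+uw^r)\,\Phi(\eta)=(\xi s)^{r-1}\Phi(\eta)=\eta.\qedhere
\]
\end{proof}

The module $H$ may have $A$-torsion. We remove it by taking a tensor square, and then pass to a hypersurface.

\begin{proposition}\label{hyper}
There are a polynomial ring $P$ in $44$ variables over $A$, two of which are called $W_1,W_2$, a non-zero $F\in(W_1,W_2)^3$, and a sequence $\tau$ of $24$ elements of $P$ which includes $W_1,W_2$, with the following property. The module $H^{24}_\tau(P/FP)$ is non-zero, and every non-zero element of $A$ acts bijectively on it.
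\end{proposition}

\begin{proof}
Let $B$, $\theta$ and $H$ be as in Proposition \ref{divisible}. The tensor product of a divisible $A$-module with a torsion $A$-module is zero. The quotient of $H$ by its $A$-torsion is divisible and torsion-free, so it equals $H\otimes_AK$. Hence
\[
H\otimes_AH\cong(H\otimes_AK)\otimes_K(H\otimes_AK)
\]
is a non-zero $K$-vector space. Write $B\otimes_AB=P_0/\fc$, where $P_0$ is a polynomial ring in $42$ variables over $A$ and $\fc=(f_0,f_1,f_2,f_3)\neq0$. Let $\theta'$ be a lift to $P_0$ of the two copies of $\theta$. By Remark \ref{top}(a), $H^{22}_{\theta'}(P_0/\fc)=H\otimes_AH$.

Let $0\neq g\in A$ and let $q$ be a power of $p$. Base change along the $q$-th power map of $P_0$ takes $H^{22}_{\theta'}(P_0/\fc)$ to $H^{22}_{\theta'}(P_0/\fc^{[q]})$, and multiplication by $g$ to multiplication by $g^q$. So $g$ acts bijectively on the latter module. If $G$ is a finitely generated $P_0$-module with support in $V(\fc)$, then $G$ is killed by some $\fc^{[q]}$. Thus $g$ acts bijectively on
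\[
H^{22}_{\theta'}(G)=H^{22}_{\theta'}(P_0/\fc^{[q]})\otimes_{P_0}G .
\]

Now put $P=P_0[W_1,W_2]$, $F=\sum_{i=0}^3f_iW_1^iW_2^{3-i}$ and $\tau=\theta',W_1,W_2$. The grading by degree in $W_1,W_2$ gives
\[
H^2_{W_1,W_2}(P/FP)=\bigoplus_{j\leq-2}G_j ,
\]
where each $G_j$ is a finitely generated $P_0$-module and $G_{-2}=P_0/\fc$. Let $\fq$ be a prime of $P_0$ not containing $\fc$, with residue field $k(\fq)$. The ring $k(\fq)[W_1,W_2]/(F)$ has dimension one, so $G_j\otimes_{P_0}k(\fq)=0$. By Nakayama's lemma, $\Supp G_j\subseteq V(\fc)$. Hence $g$ acts bijectively on
\[
H^{24}_\tau(P/FP)=\bigoplus_jH^{22}_{\theta'}(G_j).
\]
The summand with $j=-2$ is $H\otimes_AH\neq0$.
\end{proof}

\section{Main theorems}

We can now prove the two results stated in the introduction.

\begin{theorem}\label{main1}
For a local ring $(R,\fm)$ the following are equivalent.
\begin{itemize}
\item[(i)] $\dim_RM-1\leq\injdim_RM$ for every non-zero countably generated $R$-module $M$.
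\item[(ii)] The set $V(\fp)$ is uncountable for every prime $\fp$ with $\dim R/\fp=2$.
\end{itemize}
These conditions hold if $R$ is complete or if $R/\fm$ is uncountable.
\end{theorem}

\begin{proof}
Assume (ii). We may suppose that $d=\dim_RM\geq1$. Choose $\fp\in\Supp M$ with $\dim R/\fp=d$, and a filtration $(M_i)$ with quotients $R/\fp_i$ as in Remark \ref{count}(b). As $\fp$ is minimal in $\Supp M$, it occurs among the $\fp_i$, and for each $\fp_i\neq\fp$ we can choose $w_i\in\fp_i\setminus\fp$. Lemma \ref{avoid}, applied to $R/\fp$, gives a prime $\fq\supseteq\fp$ which contains no $w_i$ and for which $D=(R/\fp)_\fq$ has depth $d-1$.

Each quotient $(M_i/M_{i-1})_\fq$ is $D$ or zero, and $D$ occurs. Let $k$ be the residue field of $R_\fq$. Since $\Ext^{d-2}_{R_\fq}(k,D)=0$, all the maps
\[
\Ext^{d-1}_{R_\fq}(k,(M_{i-1})_\fq)\longrightarrow\Ext^{d-1}_{R_\fq}(k,(M_i)_\fq)
\]
are injective. Their direct limit is $\Ext^{d-1}_{R_\fq}(k,M_\fq)$, which therefore contains $\Ext^{d-1}_{R_\fq}(k,D)\neq0$. So $\injdim_RM\geq d-1$.

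Conversely, suppose that $\dim R/\fp=2$ and $V(\fp)$ is countable. Inverting one non-zero element of each non-zero prime of $R/\fp$ yields its fraction field. So this field is a countably generated $R$-module. The injective envelope $E_R(R/\fp)$ is a countable union of $R_\fp$-modules of finite length, and hence is countably generated over $R$. It has dimension $2$ and injective dimension $0$. Thus (i) fails.

Finally, let $R$ be complete or have an uncountable residue field, and let $\dim R/\fp=2$. By Krull's principal ideal theorem, $\fm$ is the union of the non-maximal primes containing $\fp$. By Remark \ref{count}(c) there are uncountably many of these.
\end{proof}

\begin{theorem}\label{main2}
Let $p$ be a prime number and $d\geq1$. There are a regular local ring $(R,\fm)$, essentially of finite type over $\ZZ$ and with $0\neq p\in\fm^2$, and an ideal $I$ of $R$ such that $M=H^{28}_I(R)$ satisfies $\dim_RM=d$ and $\injdim_RM\leq44$.
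\end{theorem}

\begin{proof}
Take $P$, $F$ and $\tau$ from Proposition \ref{hyper}. Let $\widetilde P$ be the polynomial ring over $\ZZ[t_1,\ldots,t_d]$ in the same $44$ variables. Lift $\tau$ to $\widetilde P$, and lift $F$ to an element $\widetilde F\in(W_1,W_2)^3\widetilde P$. Following \cite{Ma}, put
\[
R_1=\widetilde P/(p-\widetilde F).
\]
Then $R_1/pR_1=P/FP$, and $p$ is a non-zerodivisor of $R_1$ because $F\neq0$. Put $M_1=H^{24}_\tau(R_1/pR_1)$.

Let $\fp$ be an associated prime of $M_1$. Non-zero elements of $A$ act injectively on $M_1$, so $A$ embeds in the finitely generated $\FF_p$-algebra $R_1/\fp$. Hence $\dim_{R_1}M_1\geq d$. Choose a chain $\fp_0\subsetneq\fp_1\subsetneq\cdots$ of maximal length in $\Supp M_1$, and put
\[
\fn=\fp_d,\qquad R_2=(R_1)_\fn,\qquad M_2=(M_1)_\fn .
\]
Then $\dim_{R_2}M_2=d$. The prime $\fn$ lies in $\Supp M_1$, so it contains $p$, $W_1$ and $W_2$. In the corresponding local ring of $\widetilde P$, the element $p$ is part of a regular system of parameters, while $\widetilde F$ lies in the square of the maximal ideal. Therefore $R_2$ is regular, and $0\neq p\in\fn^2R_2$.

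Let $\Sigma$ be the set of elements of $\ZZ[t_1,\ldots,t_d]$ not divisible by $p$. They act bijectively on $M_2$, so $M_2$ is a module over the regular ring $\Sigma^{-1}R_2$. Now $\Sigma^{-1}\widetilde P$ is a polynomial ring in $44$ variables over the discrete valuation ring $\ZZ[t_1,\ldots,t_d]_{(p)}$. It is a domain of dimension $45$, and so $\dim\Sigma^{-1}R_2\leq44$. Thus $M_2$ has an injective resolution of length at most $44$ over $\Sigma^{-1}R_2$. Its terms are also injective over $R_2$. We conclude that
\[
\injdim_{R_2}M_2\leq44 .
\]

Take $X$ and $J$ from Lemma \ref{moore}, and put
\[
R=R_2[X]_{(\fn,X)},\qquad I=JR+\tau R .
\]
The \v Cech complex of $R_2[X]$ on $\tau$ and the generators of $J$ is the tensor product over $\ZZ$ of two complexes. The first is the \v Cech complex of $R_2$ on $\tau$, which ends in degree $24$. The second is the \v Cech complex of $\ZZ[X]$ on the generators of $J$, which consists of free abelian groups and has no cohomology above degree $4$. By the K\"unneth formula,
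\[
H^{28}_{(J,\tau)}(R_2[X])\cong H^{24}_\tau(R_2)\otimes_\ZZ\FF_p[X^{-1}]\cong M_2[X^{-1}].
\]
So $M$ is the localization of $M_2[X^{-1}]$ at $(\fn,X)$. Its support consists of the primes $(\fq,X)R$ with $\fq\in\Supp M_2$, whence $\dim_RM=d$. By Remark \ref{top}(d), $\injdim_RM\leq\injdim_{R_2}M_2\leq44$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The term $-1$ in Theorem \ref{main1} cannot be removed. Hellus' module over $k[[x,y,z]]$ has dimension $1$ and is injective \cite[Example 2.9]{hel}.
\item[(ii)] For $R$ and $I$ as in Theorem \ref{main2}, Theorem \ref{main1} gives $\injdim_{\hat R}H^{28}_{I\hat R}(\hat R)\geq d-1$. So completing a regular local ring can raise the injective dimension of a local cohomology module by an arbitrarily large amount.
\item[(iii)] Let $P'$ be the localization of $P$ at the prime corresponding to $\fn$. Over this regular local ring of characteristic $p$, the module $M_2=H^{24}_\tau(P'/FP')$ has dimension $d$. Its injective dimension is at most $44$, because it is a module over $P'\otimes_AK$. Hence Dorreh's theorem does not extend from $H^i_I(R)$ to $H^i_I(N)$ with $N$ cyclic.
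\item[(iv)] We do not claim that $44$ is the least possible constant. We have also not treated unramified regular local rings of mixed characteristic which fail condition (ii) of Theorem \ref{main1}.
\end{itemize}
\end{remark}

\end{document}
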